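\documentclass[12pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The corrected Sister Beiter bound as a function of $q/p$]{The optimal constant in the corrected Sister Beiter bound as a function of $q/p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $A(n)$ be the height of the cyclotomic polynomial $\Phi_n$. The Corrected Beiter Conjecture, now a theorem, states that $A(pqr)\le 2p/3$ for all primes $2<p<q<r$. We show that, up to a small error term, the constant $2/3$ can be replaced by an explicit function $\kappa(q/p)$, and that this function is best possible for every value of the ratio $q/p$. It equals $2/3$ only at the integers, and halfway between them it drops to Sister Beiter's original constant $1/2$.
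\par As an application we find that $A(n)<0.532\,n^{1/3}$ for every sufficiently large ternary integer $n$.
\end{abstract}

\maketitle

\section{Introduction}
Write the $n^{th}$ cyclotomic polynomial as
$$\Phi_n(z)=\sum_{k=0}^{\varphi(n)}a_n(k)z^k,$$
and let $A(n)=\max_k|a_n(k)|$ be its \emph{height}. Heights above $1$ first occur for \emph{ternary} integers $n=pqr$, where $2<p<q<r$ are primes. Let $M(p;q)$ be the maximum of $A(pqr)$ over $r$, and $M(p)$ the maximum over both $q$ and $r$.

The bound $M(p)\le p-1$ goes back to Bang \cite{Bang} in 1895. Sister Marion Beiter \cite{Bei} suggested in 1968 that $M(p)\le (p+1)/2$. In 2009, Gallot and Moree \cite{GM} refuted this, showed that $M(p)\ge(2/3-o(1))p$, and formulated the Corrected Beiter Conjecture. It was proved by Juran, Moree, Riekert, Schmitz and V\"ollmecke, who completed an argument of Zhao and Zhang \cite{ZZ}.

\begin{theorem}[Juran et al.~\cite{J}, 2023]\label{cbc}
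We have $M(p)\le 2p/3$.
\end{theorem}

The constant $2/3$ cannot be lowered for all $q$ at once. Better bounds are known when the inverses of $q$ and $r$ modulo $p$ lie in suitable ranges, see Bachman \cite{B1}, Bzd\k{e}ga \cite{Bz} and Gallot et al.~\cite{GMW}. Duda \cite{Duda} showed that $M(p;q)$ depends only on $q$ modulo $p$ once $q>14p^{10}$. In this paper we determine the correct constant when the \emph{size} of $q/p$ is prescribed.

Let $\|\cdot\|$ denote the distance to the nearest integer. For a real number $\rho\ge1$ and integers $1\le u<\rho$ put $\theta=\|\rho\|$ and
$$\kappa_0(\rho)=\frac{2-\theta}{3},\qquad
\kappa_u(\rho)=\min\Big\{1-\theta,\ \frac{\rho}{\rho+u},\ \frac{\theta\rho}{\rho-u}\Big\},\qquad
\kappa(\rho)=\max_{0\le u<\rho}\kappa_u(\rho).$$

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all primes $2<p<q<r$, and for both $\rho=q/p$ and $\rho=r/p$, we have
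$$A(pqr)\le\max\Big\{\kappa(\rho)\,p+C,\ \frac p2+C\sqrt p\Big\}.$$
\end{theorem}

The second entry matters only if $\rho$ is within $O(p^{-1/2})$ of $\mathbb Z+\frac12$. The function $\kappa$ cannot be lowered at any point.

\begin{theorem}\label{sharp}
Let $\rho\ge1$ and $\varepsilon>0$. For every sufficiently large prime $p$ there are primes $r>q>p$ with $|q/p-\rho|<\varepsilon$ and $A(pqr)>(\kappa(\rho)-\varepsilon)p$.
\end{theorem}

\begin{corollary}
For every $\rho\ge 1$ we have
$$\limsup_{p\to\infty,\ q/p\to\rho}\frac{M(p;q)}{p}=\kappa(\rho).$$
This equals $2/3$ if $\rho\in\mathbb Z$, equals $1/2$ if $\rho\in\mathbb Z+\frac12$, and lies strictly in between otherwise.
\end{corollary}
\begin{proof}
Taking the mediant of the last two entries of $\kappa_u$ gives
\begin{equation}\label{mediant}
\kappa_u(\rho)\le\min\Big\{1-\theta,\frac{1+\theta}2\Big\}\le\frac23 .
\end{equation}
Equality throughout would need both $\theta=1/3$ and $\rho=2u$, which is impossible. This yields the assertions on the values of $\kappa$, and also shows that $\kappa$ is continuous at the integers. Elsewhere its continuity is clear. Now apply Theorems \ref{main} and \ref{sharp}.
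\end{proof}

Theorem \ref{main} does not require $q/p$ to be bounded. Together with \eqref{mediant} it gives a saving of order $p$ over Theorem \ref{cbc}, unless $\|q/p\|$ is close to $0$ or $1/3$.

\begin{corollary}
For all primes $2<p<q$ we have, with $\theta=\|q/p\|$,
$$M(p;q)\le\frac23p-\frac p3\min\Big\{\theta,\Big|\theta-\frac13\Big|\Big\}+O(1).$$
\end{corollary}

Note that $\kappa(q/p)$ is not determined by the class of $q$ modulo $p$. The families of Gallot and Moree that approach $2p/3$ have $\|q/p\|\to1/3$ and $q/p\to\infty$, whereas $\kappa(4/3)=4/7$, $\kappa(5/3)=5/8$ and $\kappa(7/3)=7/12$.

Table 1 compares our main term with the ten largest examples that were found by computer in \cite[Table 2]{GM}. In each case the difference is less than $1$.

\medskip
\centerline{\bf TABLE 1}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
$p$&37&41&43&47&53&59&61&67&71&73\\ \hline
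$q$&47&71&53&347&61&67&191&191&311&83\\ \hline\hline
$|a_{pqr}(k)|$&22&26&26&29&33&37&38&42&44&46\\ \hline
$\kappa(q/p)p$&21.3&26.0&25.3&29&32.7&36.7&38&41.3&44&45.3\\ \hline
\end{tabular}
\end{center}
\medskip

Our proof does not use Theorem \ref{cbc}. We have not computed $C$, so that theorem remains the better one for small $p$ and when $\kappa(\rho)=2/3-O(1/p)$. We do not know whether the second entry in Theorem \ref{main} can be omitted.

\subsection{On the height in terms of $n$}
For ternary $n$ the bound of Bateman, Pomerance and Vaughan \cite{BPV} reads $A(n)\le n^{1/3}$. Theorem \ref{cbc} improves this to $\frac23n^{1/3}$, and we can go further.

\begin{theorem}\label{cube}
{\rm a)} If $p<q<r<3p/2$, then $A(pqr)\le(\frac12+o(1))q$ as $p\to\infty$.\\
{\rm b)} As $n\to\infty$ through the ternary integers, $A(n)\le(1+o(1))(3n/20)^{1/3}$.
\end{theorem}

By part a), Beiter's original conjecture holds asymptotically if $r/p\to1$. We do not claim that the constant $(3/20)^{1/3}=0.5313\ldots$ in part b) is optimal.

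\section{Preliminaries}
In this section and the next, $p$ is a sufficiently large prime and $q,r>p/2$ are two further distinct primes, \emph{in either order}. We put $n=pqr$ and write $a_m^*$ for the inverse of $a$ modulo $m$. Implied constants are absolute. Points of the torus $\mathbb R^2/\mathbb Z^2$ are represented in $[0,1)^2$, unless stated otherwise.

\begin{definition}
Let $0\le x<1/2$ and $0<\alpha,\beta<1/2$. Let $G$ be the indicator function, on the torus, of the triangle $\Delta=\{(s,t):s,t\ge0,\ s+t\le x\}$, and put
$$F(s,t)=G(s,t)-G(s-\alpha,t)-G(s,t-\beta)+G(s-\alpha,t-\beta).$$
We write $\gamma=\max\{\alpha,\beta\}$, $\delta=\min\{\alpha,\beta\}$ and $w(s,t)=s+t$. We call $y=s+t-x$ the \emph{level} of $(s,t)$.
\end{definition}

The lines $s=\alpha$ and $t=\beta$ divide $[0,1)^2$ into four \emph{cells}. All four triangles involved in $F$ lie in $[0,1)^2$. Writing $[\,\cdot\,]$ for the truth value of a statement, we therefore have
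\begin{equation}\label{cells}
F=\begin{cases}
[y\le0]&\text{on }K_{00}=\{s<\alpha,\ t<\beta\};\\
-[0<y\le\alpha]&\text{on }K_{10}=\{s\ge\alpha,\ t<\beta\};\\
-[0<y\le\beta]&\text{on }K_{01}=\{s<\alpha,\ t\ge\beta\};\\
[\gamma<y\le\gamma+\delta]-[0<y\le\delta]&\text{on }K_{11}=\{s\ge\alpha,\ t\ge\beta\}.
\end{cases}
\end{equation}
A point is \emph{positive} if $F=1$ and \emph{negative} if $F=-1$. The positive points form two regions,
$$R_1=K_{00}\cap\{y\le0\}\subseteq\Delta,\qquad R_2=K_{11}\cap\{\gamma<y\le\gamma+\delta\}\subseteq\Delta+(\alpha,\beta).$$
Modulo $1$, negative points have level in $(0,\gamma]$ and positive points have level in $(\gamma,1]$.

\begin{definition}
A point is \emph{lower} if its level is in $(-1/2,0]$ modulo $1$, and \emph{upper} otherwise. With $\omega=\min\{\delta,1/2-\gamma\}$ we put
$$J_1=(\gamma,\gamma+\omega],\qquad J_2=(\delta-\omega,\delta].$$
These are disjoint subintervals of $(0,1/2]$ of the same length.
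\end{definition}

\begin{lemma}\label{basic}
{\rm a)} A positive upper point lies in $R_2$ and has level in $J_1$.\\
{\rm b)} A positive point with level in $(J_1\cup J_2)+1/2$ modulo $1$ lies in $R_1$.\\
{\rm c)} A point of $[0,1)^2\setminus K_{00}$ with $0<y\le\delta$ is negative.
\end{lemma}
\begin{proof}
This is read off from \eqref{cells}. For b) note that $(J_1\cup J_2)+1/2\subseteq(\gamma+\delta,1]$.
\end{proof}

The next lemma is a geometric form of a well-known formula, cf.~Bachman \cite{B1,B2} and Bzd\k{e}ga \cite{Bz}. Geometric methods were also used for this problem by Duda \cite{Duda}. Put
$$Y=\Big(\frac{(pr)_q^*}{q},\frac{(pq)_r^*}{r}\Big),\qquad\alpha=\Big\|\frac{p_q^*}{q}\Big\|,\qquad\beta=\Big\|\frac{p_r^*}{r}\Big\|.$$
On the torus we have $rY=(\pm\alpha,0)$ and $qY=(0,\pm\beta)$. By the Chinese Remainder Theorem,
\begin{equation}\label{wY}
w(Y)\equiv\frac1n-\frac{(qr)_p^*}{p}\pmod 1 .
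\end{equation}

\begin{lemma}\label{formula}
Let $0\le k<n/2$ and $x=k/n$. Then $a_n(k)=\pm S$, where
$$S=\sum_{j=0}^{p-1}F(P+jY),$$
and $P-kY$ is a point that does not depend on $k$.
\end{lemma}
\begin{proof}
Let $g(l)$ be the number of representations of $l$ as a non-negative integral combination of $qr$, $pr$ and $pq$. From
$$\Phi_n(z)=\frac{(1-z^n)(1-z^q)(1-z^r)(1+z+\cdots+z^{p-1})}{(1-z^{qr})(1-z^{pr})(1-z^{pq})}$$
we obtain
$$a_n(k)=\sum_{k-p<l\le k}\big(g(l)-g(l-r)-g(l-q)+g(l-q-r)\big).$$
Let $l<n$ and $lY=(s,t)$. Then $l/n-s-t$ is a multiple of $1/p$. We have $g(l)=1$ if it is non-negative, and $g(l)=0$ otherwise. Hence $g(l)=G(lY)$ whenever $0\le k/n-l/n<1/p$. This covers all terms of the sum, as $p+q+r\le qr$. Finally, replacing $\alpha$ by $-\alpha$, or $\beta$ by $-\beta$, only translates $F$ and changes its sign.
\end{proof}

Since $\Phi_n$ is self-reciprocal, the indices $k<n/2$ suffice to determine $A(n)$. By \eqref{wY},
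\begin{equation}\label{equi}
\text{an arc of length $L$ in $\mathbb R/\mathbb Z$ contains the levels of $pL+O(1)$ of the points $P+jY$.}
\end{equation}
In particular $S\ge-p/2-O(1)$, and so only upper bounds for $S$ are needed.

Reversing the order of summation replaces $Y$ by $-Y$. By \eqref{wY} and Dirichlet's approximation theorem we may thus assume that
\begin{equation}\label{dirichlet}
w(Y)\equiv\frac ch+\frac{v}{hp}\pm\frac1n\pmod 1,\qquad 1\le h,v\le\sqrt p,\quad (c,h)=1,
\end{equation}
with integers $c,h,v$. Here $vqr\equiv\pm h\pmod p$.

\section{Proof of the upper bound}
Like Zhao and Zhang, we bound the excess over $p/2$ by matching terms that cannot both contribute. Our matching uses steps that change the level by about $1/2$. We first show that $S\le p/2+O(\sqrt p)$, unless the points $P+jY$ lie on an odd number $h$ of parallel segments of bounded length. Then we treat the cases $h\ge3$ and $h=1$.

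\medskip
\centerline{\bf Glossary}
\begin{center}
\begin{tabular}{rcl}
$K_{00},K_{10},K_{01},K_{11}$&&The cells, see \eqref{cells}\\
$R_1,R_2$&&The two regions where $F=1$\\
$\gamma,\delta$&&The larger and the smaller of $\alpha,\beta$\\
$h,v$&&See \eqref{dirichlet}\\
$\zeta,\zeta'$&&The coordinates of $hY$, see \eqref{zeta}\\
$Z$, $V=(\lambda,\mu)$, $I$&&See \eqref{integral}
\end{tabular}
\end{center}

\subsection{Reduction to an integral}

\begin{lemma}\label{chains}
If $h$ is even or $v\ge2$, then $S\le p/2+O(\sqrt p)$.
\end{lemma}
\begin{proof}
If $h$ is even, put $i=h/2$. Otherwise choose an integer $1\le i\le p/4$ with $|i-p/(2v)|\le h$ and $ic\equiv(h-1)/2\pmod h$, which is possible since $v\ge2$. In both cases $w(iY)\equiv1/2+O(v/p)$. So one of $\pm iY$ has a representative $E$ with non-negative coordinates and $w(E)=1/2+O(v/p)$. The classes of $j$ modulo $i$ split our $p$ points into $i$ \emph{chains}. Each has at least four points and, read in the appropriate direction, has step $E$.

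Consider the levels modulo $1/2$, as elements of $(0,1/2]$. Cut a chain wherever this quantity passes $1/2$ or an endpoint of $J_1$ or $J_2$. By \eqref{equi} there are $O(v)$ cuts in all. In each resulting piece, lower and upper points alternate, and the levels modulo $1/2$ stay in $J_1$ (type 1), in $J_2$ (type 2), or outside both (type 0).

Define the \emph{excess} of a point to be $F-1$ if it is lower and $F$ if it is upper. By \eqref{equi} the total excess is $S-p/2+O(1)$. In pieces of type 0 or 2 no point has positive excess, by Lemma \ref{basic}a).

In a piece of type 1, let $Q$ be a positive upper point, so that $Q\in R_2$. If its successor $Q+E$ were positive, it would lie in $R_1+\mathbb Z^2$ by Lemma \ref{basic}b). Both its coordinates would then be at least $1$, contrary to $w(Q+E)<2$. Matching each upper point with its successor, we see that the piece has excess at most $1$.

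An uncut chain of type 2 contains points $Q,Q+E,Q+2E$ with $Q$ lower. Suppose that all three have excess $0$. By Lemma \ref{basic} we have $Q\in R_1$, $Q+E\in K_{00}$ and $Q+2E\in R_1+\mathbb Z^2$. The first two relations put $Q+2E$ in $[0,1)^2$ at a positive level, contradicting the third. So the chain has excess at most $-1$.

Let $N_1$ and $N_2$ count the $j\in[0,i)$ for which the level of $P+jY$ lies, modulo $1/2$, in $J_1$ and $J_2$ respectively. We have shown that
$$S\le p/2+N_1-N_2+O(v).$$
If $h$ is even, then $N_1\le h$. If $h$ is odd, write $j=j_0+hl$ with $0\le j_0<h$. Up to a common shift, the levels in question are
$$j_0c/h+(l+O(1))v/p,\qquad 0\le l<p/(2vh)+O(1).$$
The arcs of length $1/(2h)$ starting at the points $j_0c/h$ tile $\mathbb R/\frac12\mathbb Z$. Hence both $N_1$ and $N_2$ equal $\omega p/v+O(h)$.
\end{proof}

From now on $h$ is odd and $v=1$. We can then write
\begin{equation}\label{zeta}
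hY\equiv(\zeta,\zeta'),\qquad|\zeta|\le\frac12,\qquad\zeta+\zeta'=\frac1p\pm\frac hn,\qquad q\zeta,\ r\zeta'\in\mathbb Z.
\end{equation}
As $w(qY)\equiv\pm\beta$, this gives
\begin{equation}\label{hbeta}
\|h\beta\|=\|q/p\|+O(h/(pr)).
\end{equation}

\begin{lemma}\label{steep}
There is an absolute constant $C_0$ such that $S\le p/2+O(h)$ if $|\zeta|>C_0h/p$.
\end{lemma}
\begin{proof}
It suffices to show that a translate $\Delta'$ of $\Delta$ contains at most $p/4+O(h)$ of our points. We put the origin at the right angle of $\Delta'$. Let $L=p/(C_0h)>2$, and choose a reduced fraction $a/d$ with $d\le L$ and $|\zeta-a/d|\le1/(dL)$. The hypothesis forces $d\ge2$.

All but at most $dh$ indices can be grouped into blocks $\{j,j+h,\ldots,j+(d-1)h\}$. Put $\eta=1/L+d/p$. Up to errors $O(\eta)$, the points of a block are equally spaced on a circle $w=\text{const}$ of the torus. The triangle covers an arc of proportion $w$ of this circle if $0\le w\le x$, and misses it otherwise. So the proportion of the block lying in $\Delta'$ is at most $(\lfloor d(w+O(\eta))\rfloor+1)/d$, and it vanishes unless $w$ is within $O(\eta)$ of $[0,1/2]$. By \eqref{equi} the number of points in $\Delta'$ is at most
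$$p\int_0^{1/2}\frac{\lfloor d\xi\rfloor+1}{d}\,\mathrm d\xi+O(C_0h+dh).$$
The integral is $(d+2)/(8d)$ for even $d$ and $(d+1)^2/(8d^2)$ for odd $d$. For $d=2$ it equals $1/4$, and we are done. For $d\ge3$ it is at most $2/9$, and since $dh\le p/C_0$ we are done on taking $C_0$ large enough.
\end{proof}

Write $(\zeta,\zeta')=(\zeta+\zeta')V$, where $V=(\lambda,\mu)$ and $\lambda+\mu=1$. The point $Z=Y-(\zeta,\zeta')/h$ satisfies $hZ\equiv0$ and $w(Z)\equiv c/h$. Put
\begin{equation}\label{integral}
I=\frac1h\sum_{j=0}^{h-1}\int_0^1F\Big(P+jZ+\frac{\tau}{h}V\Big)\,\mathrm d\tau .
\end{equation}
These $h$ segments together meet each level modulo $1$ once, and so
\begin{equation}\label{trivial}
I\le1-\gamma .
\end{equation}
This is the analogue of a bound of Bachman \cite{B1}.

\begin{lemma}\label{riemann}
If $\zeta=O(h/p)$, then $S=pI+O(h)$.
\end{lemma}
\begin{proof}
We have $P+jY=P+jZ+\tau_jV/h$ with $\tau_j=j(\zeta+\zeta')$. Since $V/h=O(1)$, each integrand in \eqref{integral} is a step function with $O(1)$ jumps. So the terms of $S$ with $j$ in a given class modulo $h$ add up to $p/h$ times the corresponding integral, with error $O(1)$.
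\end{proof}

\subsection{Several segments}

\begin{lemma}\label{several}
If $h\ge3$, then $\displaystyle I\le\frac12+\frac{1-2\|h\beta\|}{2h}$.
\end{lemma}
\begin{proof}
Write $h=2m+1$. In this proof we magnify the plane by the factor $h$ and keep all names. Thus $F$ has period $h$, we have $x,\alpha,\beta<m+1/2$, and $Z$ has integer coordinates. For $0\le\tau<1$ call the $h$ points $P+\tau V+jZ$ an \emph{orbit}. Modulo $h$, their levels run once through the coset $y(P)+\tau+\mathbb Z$. The mean value of the sum of $F$ over an orbit is $hI$, and we will show that
\begin{equation}\label{goal}
hI\le m+1-\|\xi\|\qquad\text{for both }\xi=\gamma\text{ and }\xi=\delta.
\end{equation}
If $\delta>m$, this follows from $hI\le h-\gamma$. So assume that $\delta\le m$.

Let $(d_1,d_2)\in\{0,\ldots,h-1\}^2$ be the multiple of $Z$ with $d_1+d_2\equiv m\pmod h$. If $d_1+d_2=m$, put $E=(d_1,d_2)$. Otherwise put $E=(h-d_1,h-d_2)$. Write $E=(e_1,e_2)$ and $\ell=e_1+e_2$. Then either $\ell=m$, or $\ell=m+1$ and $1\le e_1,e_2\le m$.

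We list an orbit as a sequence $Q_k=Q_0+kE$ in the plane, where $-1<y(Q_0)\le0$. On the torus it has period $h$. Suppose that $Q_k$ is positive, say $Q_k\in R_\nu+h(a,b)$. We then say that it has \emph{type} $\nu$, \emph{rank} $a+b+\nu-1$ and \emph{index} $k\ell-h(a+b)$. The index is the level of the reduced point, rounded up.

Number the columns and the rows of cells in the plane consecutively. The cell of $Q_k$ is in column $2a+\nu-1$ and row $2b+\nu-1$, and the rank is the mean of these two numbers. Both are non-decreasing in $k$. Hence the rank is non-decreasing, and points of equal rank lie in the same cell. Over a period the rank increases by $\ell$.

\medskip\noindent\textbf{Case 1:} $\ell=m$.\\
The levels of two positive points of equal rank differ by at least $m$. As $\delta\le m$, they have type 1 and indices $-m$ and $0$. So this happens at most once per period, and only if the orbit has a point with $0\le w<1/2$. Therefore an orbit has at most $m+1$ positive points, and at most $m$ for half of all $\tau$. We get $hI\le m+1/2$, which implies \eqref{goal}.

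\medskip\noindent\textbf{Case 2:} $\ell=m+1$.\\
By symmetry we may assume that $e_2\le e_1$. As $\ell$ exceeds $x$ and $\delta$, the ranks are distinct, and an orbit has at most $m+1$ positive points. Call it \emph{extremal} if it has $m+1$ positive points and no negative one. We must show that the set of $\tau$ with an extremal orbit has measure at most $1-\|\xi\|$.

Fix an extremal orbit. Let $N(\xi)$ be the number of elements of its coset of levels in $(0,\xi]$, and put $N_+=N(\gamma+\delta)$. Points of type 1 have index in $[-m,0]$, and points of type 2 have index in $[N(\gamma)+1,N_+]$. No point with level in $(0,\gamma]$ is positive, and $\delta\le m$, so
\begin{equation}\label{first}
N(\gamma)\le m,\qquad N_+\le N(\gamma)+m\le 2m .
\end{equation}
We make three observations.

(i) Let $Q_k$, with $-2m\le k\le0$, be positive of type $\nu$, rank $\varrho$ and index $i$. Then $2i=k+h(k-2\varrho+2\nu-2)$. For type 1 this gives $k=2\varrho=2i$. For type 2 it gives
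$$k=2\varrho=2(i-h)\qquad\text{or}\qquad k=2\varrho-1=2i-h.$$
So the $m+1$ ranks are $-m,\ldots,0$. It follows that $Q_{2j}$ is positive for $-m\le j\le N(\gamma)-m$, and that it has type 1 if moreover $j\ge N_+-2m$. Also, one of $Q_{-1}$ and $Q_0$ is positive.

(ii) One of $Q_{-1}$ and $Q_1$ is positive of type 2. Indeed, $Q_1\equiv Q_{-2m}$ is positive. If it has type 1, its index is $-m$, so its reduced coordinates are less than $1/2$. Then $Q_0=Q_1-E$ reduces to a point of $K_{11}$. It is not positive, as its index would be $h>N_+$. So $Q_{-1}$ is positive, and it has type 2 by (i). The point thus found has index $m$ or $m+1$. Hence $N_+\ge m$, and the point comes after $Q_{2(N(\gamma)-m)}$.

(iii) Two successive positive points that both have type 1 lie in the same row. Their ranks differ by $1$, so otherwise two points of $\Delta$ would differ by $(de_1,de_2-h)$ for some $d\ge1$. Now $de_1\le x$ forces $d=1$, and then $h-e_2>x$ gives a contradiction.

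By (i)--(iii) the points $Q_{2j}$ with $N_+-2m\le j\le N(\gamma)-m$ have type 1 and lie in one row, of height $\beta$. This range of $j$ is non-empty by \eqref{first}. Let $Q_k$, $k^-\le k\le k^+$, be all the terms of the sequence in this row. We claim that
\begin{equation}\label{row}
2(N(\alpha)-m)\le k^-\le2(N_+-2m),\qquad 2(N(\gamma)-m)\le k^+\le0 .
\end{equation}
The last inequality follows from (ii), and only the first remains to be proved. Suppose it fails. Then the row contains $Q_{2j-1}$ and $Q_{2j}$ for $j=N(\alpha)-m$. By (i) the point $Q_{2j}$ is positive, so it reduces to some $(s,t)\in R_1$ of index $j$. We have $t\ge e_2\ge1$, which rules out $j=-m$. Further $s<e_1$, since $s+t\le x<\ell$. So $Q_{2j-1}$ reduces to $(s-e_1+h,t-e_2)\in K_{10}$. Its level, rounded up, is $j+m=N(\alpha)\ge1$. This point is negative by \eqref{cells}, contradicting extremality.

The number $k^+-k^-+1$ equals $\lfloor\beta/e_2\rfloor$ or $\lfloor\beta/e_2\rfloor+1$. Write the odd one of these two integers as $2(m-m')+1$, so that $m'$ does not depend on $\tau$. By \eqref{row},
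$$2(m-N_++N(\gamma))+1\le k^+-k^-+1\le2(m-N(\alpha))+1,$$
and hence $N(\alpha)\le m'\le N_+-N(\gamma)$. The two bounds for $k^-$ give $m\le N_+-N(\alpha)$. Using \eqref{first} and $N(\delta)\le N(\alpha)$ we arrive at
$$N(\delta)\le m'\le N_+-N(\gamma),\qquad N(\gamma)\le m\le N_+-N(\delta).$$

Thus for each $\xi\in\{\gamma,\delta\}$ there are an integer $b$ and two half-open intervals of length $\xi$, all independent of $\tau$, with the following property. If the orbit is extremal, its coset has at most $b$ elements in the first interval and at least $b$ in the second. Such an interval contains $\lfloor\xi\rfloor+1$ elements of the coset for a proportion $\{\xi\}$ of all $\tau$, and $\lfloor\xi\rfloor$ elements otherwise. So the extremal $\tau$ have measure at most $1-\{\xi\}$ if $b\le\lfloor\xi\rfloor$, and at most $\{\xi\}$ if $b>\lfloor\xi\rfloor$. This proves \eqref{goal}.
\end{proof}

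\subsection{A single segment}

\begin{lemma}\label{single}
If $h=1$ and $I>(2-\gamma)/3$, then $\lambda,\mu>0$ and $I\le\min\{\alpha/\lambda,\beta/\mu\}$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $\lambda\ge\mu$. Let $\Sigma$ be the segment $P+\tau V$, $0\le\tau<1$, and think of $\tau$ as time. The level increases with unit speed. Call two points of $\Sigma$ \emph{partners} if their times differ by $1/2$. Then
\begin{equation}\label{partners}
I-\frac12=\int\big(F(Q)+F(Q')-1\big),
\end{equation}
where the pairs $Q,Q'$ of partners are parametrized by the level, modulo $1$, of the upper one.

Since $I>1/2$, two partners are both positive. By Lemma \ref{basic} they are points $P_1\in R_1$ and $P_2\in R_2$ with $y(P_2)\in J_1$. The vector $E=P_2-P_1=(e_1,e_2)$ has $e_1,e_2>0$ and $e_1+e_2=1/2$. If $P_1$ comes first, then $E\equiv V/2$ and $\lambda\in(0,1)+2\mathbb Z$. If $P_2$ comes first, then $E\equiv-V/2$ and $\lambda\in(1,2)+2\mathbb Z$.

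\medskip\noindent\textbf{Case 1:} $0<\lambda<1$.\\
Lift $\Sigma$ to the plane through $P_1$ and $P_2$. On this lift $w\ge-1/2$ and $y\le1$, and both coordinates increase. A non-trivial integer translate of $R_1$ or $R_2$ that is met before $P_1$ would have $w<-1/2$, and one that is met after $P_2$ would have $y>1$. So all positive points of the lift are in $R_1\cup R_2$.

Let the line containing the lift cross $K_{00}$ between the levels $y_0$ and $y_1$. The time spent in $R_1$ is at most $\min\{y_1,0\}-y_0$, and the time spent in $R_2$ is at most $\delta$. The points with level in $(\max\{y_1,0\},\delta]$ lie between $P_1$ and $P_2$, and they are negative by Lemma \ref{basic}c). Therefore $I\le y_1-y_0\le\min\{\alpha/\lambda,\beta/\mu\}$.

\medskip\noindent\textbf{Case 2:} $1<\lambda<3$.\\
Call a point \emph{lost} if it is negative, or if it has level in $(\gamma,1]$ modulo $1$ and is not positive. Then $I$ equals $1-\gamma$ minus the lost time.

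The integrand in \eqref{partners} is at most $1$ on $J_1$ and at most $0$ elsewhere. As $J_1$ and $J_2$ have the same length, it must vanish somewhere on $J_2$. This gives partners $P_3\in R_1$ and $P_4$ with $y(P_3)\in J_2-1/2$ and $F(P_4)=0$.

First suppose that $P_3$ is in the same half of $\Sigma$ as $P_1$. Then $P_3$ precedes $P_1$, and $P_4=P_3+E$. By Lemma \ref{basic}c) we have $P_4\in K_{00}$, so $t(P_3)<\beta-e_2\le t(P_1)$. But $t$ decreases with speed $\lambda-1<2$. So between $P_3$ and $P_1$ it runs through all of $[\beta,1)$ modulo $1$, which takes time more than $1/4$. This time is lost, because the levels are in $(\gamma+\delta,1]$ modulo $1$. Moreover $1/4<w(P_1)-w(P_3)<2\gamma$. Hence $I\le3/4-\gamma<(2-\gamma)/3$, a contradiction.

Now suppose that $P_3$ is in the same half as $P_2$. Then $P_2$ precedes $P_3$, $P_1$ precedes $P_4$, and $P_4\equiv P_3-E$. Between $P_2$ and $P_3$ the levels are in $(\gamma,1]$ modulo $1$, and $s$ runs through $(\alpha+x,1)$. No point with such $s$ is positive, so time $(1-x-\alpha)/\lambda$ is lost.

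Since $w(P_3-E)<0$, some coordinate of $P_3-E$ is negative. If only the second were, then $P_4$ would be a negative point of $K_{01}$. Thus $s(P_4)>1/2$. If $x>\alpha$, it follows that $s$ runs through $[\alpha,x]$ between $P_1$ and $P_4$, at levels in $(\gamma+\delta-1,\delta]$ modulo $1$. These points are not positive, and they are negative when the level is in $(0,\delta]$. So a further time $(x-\alpha)/\lambda$ is lost.

Whether or not $x>\alpha$, the lost time is at least $(1-2\alpha)/\lambda\ge(1-2\gamma)/3$. This gives $I\le(2-\gamma)/3$, again a contradiction.

\medskip\noindent\textbf{Case 3:} $\lambda>3$.\\
Each of $R_1,R_2$ lies in a translate of the triangle $\{s,t\ge0,\ w\le1/2\}$. For $0\le w\le1/2$ the indicator function of this triangle on the torus is $1+w-\{s\}-\{t\}$. Along a line with direction $V$ it has the primitive $w^2/2+\Xi$, where
$$\Xi=\frac{B(s)}{\lambda}-\frac{B(t)}{\lambda-1},\qquad B(s)=\frac{\{s\}(1-\{s\})}{2}\in\Big[0,\frac18\Big].$$
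At $w=0$ we have $B(s)=B(t)$, and so $\Xi\ge\frac1{8\lambda}-\frac1{8(\lambda-1)}$ there. Hence, while $w$ runs through $[0,1/2]$, a line spends time at most $T_1=\frac18+\frac1{8(\lambda-1)}$ in the triangle.

The two endpoints of $\Sigma$ have the same level modulo $1$. If it is not among the levels of $R_\nu$, then $\Sigma$ spends time at most $T_1$ in $R_\nu$. Otherwise two lines are involved, and we must add the largest possible jump of $\Xi$, which is $T_2=\frac1{8\lambda}+\frac1{8(\lambda-1)}$.

For $\lambda\ge4$ we get $I\le2T_1+2T_2\le23/48$. For $3<\lambda<4$ the point $P_2$ precedes $P_1$. The levels common to $R_1$ and $R_2$ lie in $(1/2,\gamma+\delta]$ modulo $1$, and so are passed strictly between $P_2$ and $P_1$. Hence $I\le2T_1+T_2\le23/48$. Both bounds contradict $I>1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $A(pqr)<p$, we may assume that $p$ is large. We made no assumption on the order of $q$ and $r$, so it is enough to treat $\rho=q/p$. By Lemmas \ref{chains}--\ref{riemann} we may assume that $h$ is odd, $v=1$ and $S=pI+O(h)$.

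If $h\ge3$, then Lemma \ref{several} and \eqref{hbeta} give
\begin{equation}\label{hbound}
S\le\frac p2+\frac{(1-2\theta)p}{2h}+O(h).
\end{equation}
For $h=3$ this is $\kappa_0(\rho)p+O(1)$. For $h\ge5$ it is at most $\kappa_0(\rho)p-(1-2\theta)p/15+O(\sqrt p)$. So either $S\le\kappa_0(\rho)p$, or $(1-2\theta)p=O(\sqrt p)$ and $S\le p/2+O(\sqrt p)$.

Let $h=1$. By \eqref{hbeta} we have $\gamma\ge\beta=\theta+O(1/(pr))$. If $I\le(2-\gamma)/3$, it follows that $S\le\kappa_0(\rho)p+O(1)$. Otherwise Lemma \ref{single} shows that $\zeta,\zeta'>0$. Combining it with \eqref{trivial} we get $\lambda I\le\alpha\le1-I$, and so
$$I\le\min\Big\{1-\beta,\ \frac1{1+\lambda},\ \frac\beta\mu\Big\}.$$
Now $u=q\zeta$ is a positive integer and $\zeta'\ge1/r$. By \eqref{zeta} we have $1-u/\rho=p\zeta'(1+O(p^{-2}))$. Hence $u<\rho$ and
$$\lambda=\frac u\rho\big(1+O(p^{-2})\big),\qquad\mu=\Big(1-\frac u\rho\Big)\big(1+O(p^{-2})\big),\qquad\mu\gg\frac pr .$$
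It follows that $I\le\kappa_u(\rho)+O(p^{-2})$, and thus $S\le\kappa(\rho)p+O(1)$.\qed

\section{Improvement of a bound of Bateman, Pomerance and Vaughan}
Here we exploit that $p$ did not have to be the smallest prime in Lemmas \ref{chains}--\ref{several}.

\begin{proof}[Proof of Theorem \ref{cube}]
a) Fix $\varepsilon>0$, let $p$ be large, and suppose that $A(pqr)>(1/2+\varepsilon)q$. By Lemmas \ref{chains} and \ref{steep} and by \eqref{hbound}, we are in the situation \eqref{zeta} with $h$ and $u=q\zeta$ bounded in terms of $\varepsilon$. We have
$$qr\equiv\pm h\pmod p,\qquad upr\equiv\pm h\pmod q.$$
The same argument with $p$ and $q$ interchanged gives bounded integers $h'\ge1$ and $u'$ with
$$pr\equiv\pm h'\pmod q,\qquad u'qr\equiv\pm h'\pmod p.$$
As $p$ is large, we infer that $h=|u|h'$ and $h'=|u'|h$. So $u=\pm1$. Multiplying the formula for $\zeta+\zeta'$ by $r$, we find that $\|r/p\pm r/q\|\le h/(pq)$ for one choice of the sign. This is impossible, since
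$$\frac1p<\frac rp-\frac rq<\frac12,\qquad 2+\frac1p<\frac rp+\frac rq<3-\frac1p .$$

b) The inequality of the arithmetic and geometric means gives $\rho/(\rho+1)\le(4\rho/27)^{1/3}$, and we note that $4/27<3/20$.

If $r>3p/2$, take $\rho=r/p$, so that $n>\rho p^3$. We have $\kappa(\rho)\le\rho/(\rho+1)$ for $3/2\le\rho\le2$, and $\kappa(\rho)\le2/3\le(4\rho/27)^{1/3}$ for $\rho\ge2$. So Theorem \ref{main} suffices.

If $r<3p/2$, take $\rho=q/p$, so that $n>\rho^2p^3$. Now $\kappa(\rho)\le\max\{1-\rho/3,\rho/(\rho+1)\}$. By Theorem \ref{main} and part a), it remains to observe that $\rho^{-2/3}\min\{\rho/2,1-\rho/3\}$ is largest at $\rho=6/5$, where it equals $(3/20)^{1/3}$.
\end{proof}

\section{The proof of Theorem \ref{sharp}}
We use triples with $qr\equiv-1$ or $qr\equiv-3\pmod p$. The first congruence underlies the constructions of Gallot and Moree \cite{GM}, see also Moree and Ro\c{s}u \cite{MR}. The second holds, up to sign, for several of the numerical examples in \cite{GM}. As in \cite{GM} and Cobeli et al.~\cite{CGMZ}, we control modular inverses by Kloosterman sums.

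\begin{theorem}[Fouvry and Shparlinski \cite{FS}, 2011]\label{kloos}
Let $\varepsilon>0$, $m\ge2$, $(a,m)=1$ and $m^{3/4}\le X\le m^{4/3}$. Then, with $q$ running over primes,
$$\sum_{X\le q<2X,\ q\nmid m}\mathrm e^{2\pi\mathrm i aq_m^*/m}\ll_\varepsilon\big(X^{15/16}+m^{1/4}X^{2/3}\big)m^\varepsilon .$$
\end{theorem}

Since $\kappa$ is continuous, we may assume that $0<\theta<1/2$.

\begin{lemma}\label{realize}
Let $h\in\{1,3\}$, and let $u\ge1$ be coprime to $h$. Let $I$ be given by \eqref{integral} with
$$Z=(1/h,1/h),\qquad\lambda=u/\rho,\qquad\beta=\|(u+\rho)/h\|,$$
and with any $P$ and any $0<\alpha,x<1/2$. Then to every large prime $p$ one can assign primes $r>q>p$ such that $q/p\to\rho$ and $A(pqr)\ge(I-o(1))p$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{kloos} with $m=p$ and $m=3p$, and sum over dyadic ranges. By Weyl's criterion and the prime number theorem for progressions modulo $3$, we find primes $q$ with $q/p\to\rho$ and $q_p^*/p\to\alpha$, and with $pq\equiv-u\pmod h$. Then $\|p_q^*/q\|\to\alpha$, because $pp_q^*+qq_p^*=pq+1$.

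By Dirichlet's theorem there is a prime $r>q$ with $qr\equiv-h\pmod p$ and $upr\equiv h\pmod q$. The first coordinate of $Y$ is then $(pq+u)/(hq)$, and $w(Y)\equiv(2p^2+1)/(hp)+1/n$. That is,
$$Y\equiv pZ+\frac{(\zeta,\zeta')}h,\qquad\zeta=\frac uq,\qquad\zeta+\zeta'=\frac1p+\frac hn .$$
The points $pZ$ and $Z$ generate the same group. As $2pq\equiv u\pmod h$, we have $\|p_r^*/r\|=\|qw(Y)\|\to\beta$.

Let $k$ run through $pq$ consecutive integers starting near $xn$. The first coordinate of $kY$ and the number $w(kY)-k/n$ run independently through the multiples of $1/q$ and of $1/p$ modulo $1$. So we can choose $k$ such that $k/n\to x$ and the starting point in Lemma \ref{formula} tends to $P$.

Since $\lambda\ne0,1$, the segments in \eqref{integral} are transversal to all sides of the triangles. Hence $I$ depends continuously on $P,x,\alpha,\beta$ and $\lambda$, and Lemma \ref{riemann} finishes the proof.
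\end{proof}

It remains to choose parameters for which $I\ge\kappa(\rho)$.

\medskip\noindent\textbf{Case 1:} $\kappa(\rho)=\kappa_u(\rho)$ for some $u\ge1$.\\
Write $\kappa=\kappa(\rho)>1/2$ and take $h=1$, so that $\beta=\theta$. Put
$$\alpha=\lambda\kappa,\qquad x=\gamma,\qquad P=(\alpha,\beta)-\kappa V.$$
The definition of $\kappa_u$ gives $\alpha<1/2$, $\mu\kappa\le\beta$ and $\kappa\le1-\gamma$. Along the segment the level runs from $\delta-\kappa<0$ to $1+\delta-\kappa\in[\gamma+\delta,1)$. The points of level below $\delta$ lie in $K_{00}$, and those with level in $(\delta,\gamma+\delta]$ lie in $K_{11}$. By \eqref{cells}, at most one point is negative, and the time spent in $R_1\cup R_2$ is at least $(\kappa-\delta)+\delta$. So $I\ge\kappa$.

\medskip\noindent\textbf{Case 2:} $\kappa_0(\rho)>\kappa_u(\rho)$ for all $1\le u<\rho$.\\
Then $\theta<1/3$. Otherwise $\rho\ge4/3$, so there is an integer $u\in[2\rho/5,4\rho/5]$, and it satisfies $\kappa_u(\rho)\ge\min\{1-\theta,5/9\}\ge\kappa_0(\rho)$.

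Take $h=3$, and let $N$ be the integer nearest to $\rho$. Choose $u=N-1$ if $3\mid N$. Choose $u=1$ if $N\equiv1\pmod3$ and $\rho<N$. In all other cases choose $u=N$. Neither $u$ nor $u+N$ is divisible by $3$. After magnifying the plane by the factor $3$, we therefore have $\beta=1\pm\theta$.

If $3\mid N$ or $\rho>N$, then $1/2<\lambda<1$. If $\rho<N$ and $N\equiv1\pmod3$, then $\beta=1+\theta$ and $\lambda<1$. If $\rho<N$ and $N\equiv2\pmod 3$, then $\beta=1-\theta$ and $1<\lambda<1+\theta$. So one of the following applies.
\begin{itemize}
\item[(a)] $\beta=1+\theta$ and $0<\lambda<1$. We put $\alpha=1$ and $x=1+\lambda\theta$.
\item[(b)] $\beta=1-\theta$ and $\theta<\lambda<1+\theta$. We put $\alpha=x=\max\{1,\lambda\}$.
\end{itemize}
Let $P=(0,x-1)$. Then $3I$ is the integral over $0<\tau<1$ of
$$F(Q)+F(Q+(1,1))+F(Q+(2,2)),\qquad Q=(\lambda\tau,\ x-1+\mu\tau).$$
We evaluate the three terms by \eqref{cells}.

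The point $Q$ has level $\tau-1$ and always lies in $R_1$.

The point $Q+(1,1)$ has level $1+\tau$. It satisfies $s\ge\alpha$ and $y>\alpha$ in case (a), and $t\ge\beta$ and $y>\beta$ in case (b). So it is never negative. It lies in $R_2$ for $\theta<\tau<1$ in case (a), and for $\alpha-1<\tau<\alpha-\theta$ in case (b).

The point $Q+(2,2)$ lies in $K_{11}$ at level $3+\tau$ if $\lambda\tau<1$. Otherwise we are in case (b), and it reduces to a point of $K_{01}$ of level $\tau\ge1/\lambda>\beta$. Either way $F$ vanishes there.

Hence $3I\ge1+(1-\theta)=3\kappa_0(\rho)$, and Theorem \ref{sharp} follows from Lemma \ref{realize}.\qed

\end{document}
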